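# Which Resonant Models of Non-linear Optics Are Completely Integrable

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The envelope Maxwell–Bloch equations are considered for an arbitrary scheme of atomic levels, closed loops of transitions included, in a host with arbitrary local dispersion and non-linearity. We prove that one higher conservation law forces the coupling operator of an indecomposable medium to be an inner derivation of a simple Lie algebra. Such a medium has a Lax pair. When the linear terms respect the internal symmetry of the medium, all the hosts and line shapes that preserve integrability are found. As an application we obtain necessary and sufficient conditions for the integrability of three-wave mixing in a doped quadratic crystal. The Sasa–Satsuma–Bloch model, which has been listed as integrable, is shown to have no conservation laws of order three or higher.

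Keywords: solitons, self-induced transparency, conservation laws, three-wave interaction, doped fibres

## 1 Introduction

Solitons survive collisions because their equations have more conservation laws than energy and momentum. Non-linear optics supplies many such equations, and Maimistov's review [1] collects them. A large part of that collection grows out of self-induced transparency (SIT) [2].

Each generalisation of SIT is integrable after some tuning. Degenerate two-level media are integrable for a few angular momenta [3], and the $\Lambda$ and $V$ schemes for equal oscillator strengths [4]. A doped fibre is integrable when its Kerr constant is matched to the dipole moment [5, 6]. Park and Shin [7] related the known multi-level cases to Hermitian symmetric spaces. Bassi and LeClair [8] found a Lax pair for atoms in which all transitions are driven and the decay rates are additive. These conditions are sufficient. Antonov, Belov and Feigin [9] described all the local integrals of the two-level medium, but we know of no published converse for multi-level media.

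Here we prove the converse. The atomic states need not have definite parity, so closed loops of transitions are allowed. The atoms may also be placed in a host with its own dispersion and non-linearity. Theorem 1 determines the admissible level schemes, and Theorem 2 the admissible hosts and line shapes.

The tools have a history. Testing integrals on small plane waves goes back to Zakharov and Schulman [10] and underlies the symbolic method [11]. Lowering the order of a symmetry with the derivations of a hyperbolic system is an idea of Zhiber and Shabat [12]. The hierarchy of Section 2.3 is due to Drinfeld and Sokolov [13].

## 2 Resonant medium in a non-linear host

### 2.1 Generalised Maxwell–Bloch equations

Let the atoms have $N$ states and the free Hamiltonian $H_0$. Finitely many waves with envelopes $q_a$ and carrier frequencies $\omega_a>0$ act on them through linearly independent matrices $E_a$ such that $[H_0,E_a]=\omega_aE_a$. With $Q=\sum_a(q_aE_a+q_a^*E_a^\dagger)$, the equations are

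$$\frac{\partial\rho_\nu}{\partial\tau}=i[Q,\rho_\nu]+L_\nu\rho_\nu,\qquad \frac{\partial q_a}{\partial\zeta}=P_a+i\kappa_a\langle \operatorname{tr}E_a^\dagger\rho\rangle,\qquad\kappa_a>0. \tag{1}$$

The angular brackets denote a sum, with positive weights, over finitely many classes $\nu$ of atoms. The constant linear operators $L_\nu$ describe detuning and relaxation. The *host* $P_a$ is any polynomial in the envelopes, their conjugates and their $\tau$-derivatives, with no constant term.

Put $U=iQ$ and $R_\nu=i\rho_\nu$. Then $U$ ranges over a real subspace $W\subset u(N)$, and we use the scalar product $(x,y)=-\operatorname{tr}xy$. The *coupling operator*

$$Bx=i\sum_a\kappa_a\left(E_a\operatorname{tr}E_a^\dagger x-E_a^\dagger\operatorname{tr}E_ax\right) \tag{2}$$

is skew-symmetric with image $W$, and (1) becomes

$$\partial_\tau R_\nu=[U,R_\nu]+L_\nu R_\nu,\qquad \partial_\zeta U=P+B\langle R\rangle . \tag{3}$$

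The host is *Hamiltonian* if $P=B\,\delta h/\delta U$ for a differential polynomial $h$.

Let $\mathfrak g$ be the Lie algebra generated by $W$, and let $K$ be the orthogonal complement of $W$ in $\mathfrak g$. The operator $J=\operatorname{ad}(iH_0)$ preserves $W$ and $K$ and commutes with $B$. Since $\kappa_a\omega_a>0$, the symmetric operator $M=-BJ$ is positive on $W$. It vanishes on $K$.

For $c$ in the centre of $\mathfrak g$ we have $[c,[c,H_0]]=0$, hence $Jc=0$. Therefore $W=JW\subset[\mathfrak g,\mathfrak g]$, and $\mathfrak g$ is compact semisimple. Thus $J=\operatorname{ad}Z$ on $\mathfrak g$ for some $Z\in\mathfrak g$. Because $JZ=0$, we have $Z\in K$.

The medium is *indecomposable* if $\mathfrak g$ is not the sum of two non-zero $B$-invariant ideals. In a decomposable medium the waves fall into groups that do not interact through the atoms.

### 2.2 Conservation laws

A *conservation law* is a polynomial $T$ in $U$ and its $\tau$-derivatives such that $\partial_\zeta T$ is, by virtue of (3), the $\tau$-derivative of a polynomial in these variables and the $R_\nu$. Constants and total derivatives in $T$ are ignored.

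Give $\partial_\tau^kU$ the weight $k+1$. The law has *order* $n$ if the highest weight in $T$ is $n+2$. Energy has order 0, momentum has order 1, and the Hamiltonian of the non-linear Schrödinger equation has order 2. A law with $n\ge2$ is called *higher*. Its quadratic term of highest weight is $\frac12(U,S\partial_\tau^nU)$, with $S^T=(-1)^nS$. The law is *non-degenerate* if $S$ is invertible on $W$.

Write $G=\delta T/\delta U$ and $\nabla=\partial_\tau-\operatorname{ad}U$. The terms of degree 0 and 1 in the $R_\nu$ show that $T$ is conserved exactly when

$$(G,P)\ \text{is a total derivative},\qquad BG=\nabla X_\nu+L_\nu^TX_\nu\quad\text{for each }\nu, \tag{4}$$

with some differential polynomials $X_\nu$.

The operator $\nabla$ raises the weight by one. It is injective on polynomials without constant term, as their part of lowest degree shows. So for $n\geq1$ the highest-weight part of $T$ satisfies

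$$Y\equiv BG=\nabla X, \tag{5}$$

where $X$ has weight $n$. The component of $X$ orthogonal to $\mathfrak g$ is annihilated by $\nabla$ and so vanishes. A homogeneous $T$ obeying (5) will be called a *resonant integral*. Neither the host nor the $L_\nu$ enter (5).

### 2.3 The classical integrable family

Suppose that $B=\operatorname{ad}A$ on $\mathfrak g$ for some $A\in\mathfrak g$. Then $K$ is the centraliser of $A$.

We use the following result of [13] (see the homogeneous case in [14]). For each $C$ in the centre of $K$ there are $K$-equivariant, $\mathfrak g$-valued differential polynomials $X_j^C$ of weight $j$, and densities $T_j^C$, such that

$$X_0^C=C,\qquad Y_j^C\equiv\nabla X_j^C=BX^C_{j+1}=B\,\frac{\delta T_j^C}{\delta U}. \tag{6}$$

Every flow $Y_j^C$ conserves every $T_{i}^{C'}$. By (6), the linear part of $Y_j^C$ is $B^{-j}\operatorname{ad}C\,\partial_\tau^jU$.

The polynomial $V_j^C(\lambda)=\sum_{i\le j}\lambda^{j-i}X_i^C$ satisfies

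$$(\nabla-\lambda B)V_j^C(\lambda)=Y_j^C. \tag{7}$$

Let $L_\nu=\Delta_\nu\operatorname{ad}A$ and $P=\sum_jY_j^{C_j}$. Then (4) holds for all the $T_n^C$, and the laws $T_n^A$ are non-degenerate. The system has the Lax pair

$$\Psi_\tau=(\lambda A+U)\Psi,\qquad \Psi_\zeta=\Big(\sum_jV_j^{C_j}(\lambda)-\Big\langle\frac{\hat R_\nu}{\lambda-\Delta_\nu}\Big\rangle\Big)\Psi, \tag{8}$$

where $\hat R$ is the projection of $R$ on $\mathfrak g$. Only this projection acts on the field.

Every compact simple $\mathfrak g$ and every $A\neq0$ occur: take $H_0=-iA$ in a faithful unitary representation, with the $E_a$ the root vectors of positive frequency. The family thus corresponds to the flag manifolds, and it includes the symmetric spaces of [7].

## 3 Necessary conditions for integrability

### 3.1 The level scheme

**Theorem 1.** *Suppose that (1), with any host and any $L_\nu$, has a higher conservation law. Then $\mathfrak g$ has a simple $B$-invariant ideal on which $B$ is an inner derivation. In particular, if the medium is indecomposable, then $\mathfrak g$ is simple and $B=\operatorname{ad}A$.*

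We start from a resonant integral of order $n\ge2$ and proceed in five steps. A dot denotes the action of $\mathfrak g$ on tensors, so that $y\cdot B=[\operatorname{ad}y,B]$. The operator $\nabla=\partial_\tau-U\cdot$ acts on tensors of any type.

**Step 1. Lowering the order.** Let $f_*$ denote the linearisation of $f$, and let $\nabla R=0$. The operator $G_*$ is self-adjoint. So for a $W$-valued test function $\varphi$,

$$\int(G_*BR,\varphi)=-\int(R,Y_*\varphi)=-\int(R,\nabla X_*\varphi-[\varphi,X])=\int([X,R],\varphi).$$

Hence

$$Y_*(BR)=B[X,R]. \tag{9}$$

For $\sigma\in\mathfrak g$, define $\delta_\sigma f$ as $f_*(BR)$, with the derivatives of $R$ eliminated and then $R=\sigma$. This operation lowers the weight by one. From $\delta_\sigma\partial_\tau=\partial_\tau\delta_\sigma+\delta_{[U,\sigma]}$ we obtain

$$\delta_\sigma\nabla f=(\nabla\delta f)\sigma-(B\sigma)\cdot f, \tag{10}$$

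where $\delta f$ is the linear map $\sigma\mapsto\delta_\sigma f$.

For operators $F,F'$ on $\mathfrak g$ put

$$(F\star F')\sigma=(F\sigma)\cdot F'-(F'\sigma)\cdot F.$$

This product is antisymmetric and equivariant. Write $b(y)=y\cdot B$ and $\Phi(F)=B\star F$. Set $F=-\delta X$ and $\Theta=\delta F$, which have weights $n-1$ and $n-2$. Equations (9) and (10) give

$$\nabla F=b(X),\qquad\nabla\Theta=\Phi(F). \tag{11}$$

The symmetric part of $F$ is annihilated by $\nabla$, so $F\in so(\mathfrak g)$. From now on $\Phi$ is restricted to $so(\mathfrak g)$. Since $BZ=0$, we also have

$$b(y)Z=-My. \tag{12}$$

**Step 2. The linear part.** Write $Y=\Gamma\partial_\tau^nU+\dots$, where $\Gamma=BS$. Substitute $U=\sum\varepsilon_iu_ie^{k_i\tau}$ with complex $u_i$. Let $f(u_1,\dots,u_r)$ denote the coefficient of $\varepsilon_1\cdots\varepsilon_re^{(k_1+\dots+k_r)\tau}$ in $f$; it is a polynomial in the $k_i$.

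For $x\in K$ and generic $k_i$, the equation $\nabla R=0$ has the formal solution

$$R=x+\sum\varepsilon_ik_i^{-1}[u_i,x]e^{k_i\tau}+\dots$$

We insert it in (9). Facts (a) and (b) below hold for all $n\geq1$.

(a) The linear terms show that $\Gamma$ commutes with $B\operatorname{ad}x$ on $W$ for every $x\in K$. In particular, it commutes with $M$.

(b) $\Gamma\ne0$. Otherwise the lowest degree in $Y$ is some $r\ge2$. Taking $x=Z$ and $Mu_i=m_iu_i$, we get

$$\Big(\sum\frac{m_i}{k_i}-\frac{M}{\sum k_i}\Big)Y(u_1,\dots,u_r)=0.$$

The operator in brackets is invertible for generic $k_i$, which is a contradiction.

(c) We may assume that $\Gamma$ commutes with $J$. The group $e^{tJ}$ acts on the resonant integrals of order $n$ and has compact closure. So one of them has $[J,[J,\Gamma]]=-c^2\Gamma$. If $c=0$, then $[J,\Gamma]=0$.

If $c\neq0$, let $\tilde Y=\nabla\tilde X$ be the flow with linear coefficient $[J,\Gamma]$. The commutator of $Y$ and $\tilde Y$ is Hamiltonian and equals $\nabla(\tilde X_*Y-X_*\tilde Y-[X,\tilde X])$. It therefore comes from a resonant integral of order $2n$. Its linear coefficient $\pm[\Gamma,[J,\Gamma]]$ commutes with $J$.

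This coefficient is not zero. Indeed, $\gamma=i^n\Gamma$ satisfies $\gamma^\dagger B^{-1}+B^{-1}\gamma=0$ on the complexification of $W$, and $B^{-1}J=-B^{-2}M$ is positive. If the coefficient vanished, then

$$e^{t\gamma^\dagger}B^{-1}Je^{t\gamma}=B^{-1}(J+t[J,\gamma])$$

would be positive for all real $t$. This forces $[J,\Gamma]=0$, contrary to $c\ne0$. So we may pass to the integral of order $2n$.

Now $\Gamma$ commutes with $B=-MJ^{-1}$ on $W$, and is therefore symmetric or skew-symmetric. Let $W_0$ be its kernel and $W_1\neq0$ its image.

**Step 3. Pairs of waves.** Put $\mathcal N=b(W)+\ker\Phi$. We claim that *$\mathcal N$ is invariant under $W_1$.*

Let $F'\in\ker\Phi$, so that $(B\sigma)\cdot F'=b(F'\sigma)$. For $\sigma\in K$ this gives $b(F'\sigma)=0$, and (12) gives $F'\sigma\in K$. By skew-symmetry $F'W\subset W$. Hence $W\cdot\ker\Phi\subset b(W)$.

It remains to consider eigenvectors $\Gamma u=su$ and $\Gamma v=tv$ with $(s,t)\ne(0,0)$. We must show that $p_1=u\cdot b(v)$ and $p_2=v\cdot b(u)$ lie in $\mathcal N$. Note that $p_1-p_2=b([u,v])$. Equivariance and antisymmetry of $\star$ give

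$$u\cdot\Phi b(v)+v\cdot\Phi b(u)=\Phi(p_1+p_2). \tag{13}$$

With wave numbers $k,l$, the quadratic parts of (5) and (11) are

$$(k+l)X(u,v)=Y(u,v)+(tl^{n-1}-sk^{n-1})[u,v], \tag{14a}$$

$$(k+l)F(u,v)=b(X(u,v))+tl^{n-2}p_1+sk^{n-2}p_2, \tag{14b}$$

$$(k+l)\Theta(u,v)=\Phi(F(u,v))+tl^{n-3}u\cdot\Phi b(v)+sk^{n-3}v\cdot\Phi b(u). \tag{14c}$$

The last equation holds for $n\ge3$. Put $k=1$, $l=\eta-1$ and $\hat t=(-1)^{n-1}t$. Modulo $b(W)$, the first two equations give

$$\eta^2F(u,v)\equiv\big(\hat t(1-\eta)^{n-1}-s\big)(p_1-p_2)+\eta\big(sp_2-\hat t(1-\eta)^{n-2}p_1\big). \tag{15}$$

*Case $s\ne\hat t$.* At $\eta=0$, (14a) gives $[u,v]\in W$, so $p_1\equiv p_2$. The term of order $\eta$ in (15) then gives $(s-\hat t)p_1\equiv0$, as required.

*Case $s=\hat t\ne0$.* The term of order $\eta$ gives $ns(p_1-p_2)\equiv0$. The term of order $\eta^2$ then gives $F(u,v)|_{\eta=0}\equiv(n-2)sp_1$. For $n\ge3$, (13) and (14c) at $\eta=0$ show that

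$$F(u,v)|_{\eta=0}+s(p_1+p_2)\in\ker\Phi .$$

Thus $nsp_1\in\mathcal N$.

For $n=2$ the tensor $\Theta$ is constant, and (11) reads $w\cdot\Theta=-\Phi b(\Gamma w)$ for $w\in W$. Since $t=-s$, (13) gives

$$[u,v]\cdot\Theta=s\,\Phi(p_1+p_2).$$

Let $x$ be the $K$-component of $[u,v]$. As $p_1\equiv p_2$, we have $b(x)\in b(W)$, and so $b(x)=0$ by (12). Thus $\operatorname{ad}x$ commutes with $B$, and by (a) with $\Gamma$. Consequently

$$w\cdot x\cdot\Theta=x\cdot w\cdot\Theta-[x,w]\cdot\Theta=0\qquad\text{for all }w\in W.$$

So $x\cdot\Theta$ is $\mathfrak g$-invariant. It is also orthogonal to the invariants, and hence it vanishes. Therefore $\Phi(p_1+p_2)\in\Phi b(W)$, and $2p_1\in\mathcal N$. The claim is proved.

**Step 4. An ideal.** Let $u,v\in W_0$ be eigenvectors of $J$ and $M$, with eigenvalues $i\omega,m$ and $i\omega',m'$. In the solution of Step 2 with $x=Z$,

$$(k+l)R(u,v)=-i(\omega'/l-\omega/k)[u,v].$$

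Using (14a), the quadratic part of (9) becomes

$$\big((ml+m'k)(k+l)-klM\big)Y(u,v)=i(k+l)^n(\omega'k-\omega l)\,\Gamma B[u,v].$$

On each eigenspace of $M$ in $W$, the left factor is a quadratic form coprime to $k+l$. It cannot divide the non-zero linear form $\omega'k-\omega l$. Hence $\Gamma B[u,v]=0$, that is, $[W_0,W_0]\perp W_1$.

The first case of Step 3 gave $[W_0,W_1]\subset W$. It follows that $[W_0,W_1]\subset W_1$, so $W_1$ generates an ideal of $\mathfrak g$. Choose a simple ideal $\mathfrak h$ inside it. By Step 3, $\mathcal N$ is an $\mathfrak h$-module, and it contains $B$ because $\Phi(B)=0$.

**Step 5. The derivation.** Both $b(W)$ and $\ker\Phi$ are $J$-invariant, and averaging over $e^{tJ}$ annihilates $b(W)$. So every $J$-invariant element of $\mathcal N$ lies in $\ker\Phi$.

Let $\pi$ be the projector on $\mathfrak h$, and put $\pi'=1-\pi$. The $\mathfrak h$-invariant part of $B$ is $B_0=\pi'B\pi'$. It lies in $\mathcal N$ and is $J$-invariant, so $(B\sigma)\cdot B_0=b(B_0\sigma)$.

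Apply both sides to $Z$. We have $B_0Z=0$, because $J\pi'Z=0$ implies $\pi'Z\in K$. The result is $B_0M=MB_0$. Thus $M_0=\pi'M\pi'$ commutes with $M$, and $\pi M$ vanishes on the image of $M_0$. Since $M\ge0$, it also vanishes on the kernel of $M_0$ in $\pi'\mathfrak g$. Hence $\pi M\pi'=0$, and $\mathfrak h$ is invariant under $M$ and $B$.

On $\mathfrak h$ write $B=\operatorname{ad}A+B_2$, with $B_2$ orthogonal to $\operatorname{ad}\mathfrak h$ in $so(\mathfrak h)$. The Casimir operator of $\mathfrak h$, normalised to 1 on $\operatorname{ad}\mathfrak h$, equals 2 on the orthogonal complement. This is a known fact [15]. It holds because, by the Jacobi identity, the cross term $\sum_j[e_j,x]\wedge[e_j,y]$ over an orthonormal basis is proportional to $\operatorname{ad}[x,y]$.

Hence $\operatorname{ad}A$ lies in $\mathcal N$ and is $J$-invariant. It therefore lies in $\ker\Phi$, which means

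$$[A,\sigma]\cdot B=\operatorname{ad}[B\sigma,A],\qquad\sigma\in\mathfrak h .$$

The right side is inner, so $[A,\mathfrak h]$ annihilates $B_2$.

Now $\operatorname{tr}_{\mathfrak h}BJ=-\operatorname{tr}_{\mathfrak h}M\neq0$ and $J$ is inner, so $A\ne0$. Thus $[A,\mathfrak h]$ generates $\mathfrak h$. A compact simple algebra has no invariant skew form, so $B_2=0$. Theorem 1 is proved.

### 3.2 All conservation laws of an integrable medium

Let $B=\operatorname{ad}A$. We show that *every resonant integral of order $n\geq1$ is one of the $T_n^C$.*

Let $-\operatorname{ad}X'$ be the projection of $F$ on $\operatorname{ad}\mathfrak g$. By (11), $\nabla X'=[A,X]$. If $n\ge2$, the rest of $F$ is annihilated by $\nabla$ and vanishes. Then $\delta_\sigma X=[X',\sigma]$, so $X'$ again satisfies (9), with weight $n-1$.

Repeating this, we reach a constant $C$ with $[C,W]\subset W$ and $\Gamma=B^{-n}\operatorname{ad}C$. The element $C$ is orthogonal to $[K,W]=W$, so $C\in K$. By (a) it is central in $K$. By (b), $T=T_n^C$.

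The same reasoning shows that resonant integrals of order 0 generate the rotations $[x,U]$, $x\in K$. These commute with all the flows $Y_j^C$. There are no integrals of weight 1.

Finally, consider a class of atoms with $L=\operatorname{ad}\Lambda$, $\Lambda\in K$. Replacing $\partial_\tau$ by $\partial_\tau-\operatorname{ad}\Lambda$ in (6) gives densities that satisfy the second condition in (4) for this class. Their highest parts are unchanged. By induction on the weight, they span all such densities up to terms of weight at most 2.

### 3.3 The host and the line shape

**Theorem 2.** *Let $\mathfrak g$ be simple and $B=\operatorname{ad}A$. Let $L_\nu=\operatorname{ad}\Lambda_\nu$ with $\Lambda_\nu\in K$, and let one class have $\Lambda_\nu=0$. Suppose that the linear part of $P$ commutes with $\operatorname{ad}K$, and that the weights in $P$ do not exceed $d+1$. Then the following are equivalent.*

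1. *There are non-degenerate conservation laws of arbitrarily high order.*
2. *There is one non-degenerate higher conservation law, of order $n\geq(d+1)^2$ if the host is not Hamiltonian.*
3. *$\Lambda_\nu=\Delta_\nu A$ and $P=\sum_jY_j^{C_j}$, so that (8) is a Lax pair.*

No assumption is made on the non-linear terms of $P$. For abelian $K$, the assumption on its linear part says only that dispersion does not couple an envelope to other envelopes or to the conjugates.

Section 2.3 shows that 3 implies 1, and 1 plainly implies 2. To derive 3 from 2 we need an algebraic fact and a formula.

**Lemma.** *Let $k_0+\dots+k_r=0$ with $r\ge2$. Let $\sum s_ik_i^np_i=0$, where $s_i\ne0$ and the $p_i$ are polynomials of degree at most $e$. Then all the $p_i$ vanish if $n\ge r(e+1)$. They also vanish if $n\ge2$ and they are all equal.*

For each $j\ne0$ take a constant vector field $\partial_j$ on the hyperplane with $\partial_jk_j=0$ and $\partial_jk_0=1$. The operator $\prod_j\partial_j^{e+1}$ annihilates every term with $i\neq0$. If $p_0\ne0$ and $n\ge r(e+1)$, it does not annihilate $k_0^np_0$, as the lowest power of $k_0$ shows. The other indices are treated alike. For the second statement, eliminate $k_0$ and differentiate $\sum s_ik_i^n$ with respect to $k_1$ and $k_2$. The result is not zero.

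**The cubic term.** Let $u_1,u_2,u_3$ be common eigenvectors of the centre of $K$, with $Bu_i=i\beta_iu_i$ and $\Gamma u_i=s_iu_i$. Suppose that $c=([u_1,u_2],u_3)\ne0$, so that $\sum\beta_i=0$. For $k_1+k_2+k_3=0$ we claim that

$$i\ell\,T_n^C(u_1,u_2,u_3)=c\sum s_ik_i^n,\qquad \ell=\beta_2k_1-\beta_1k_2 . \tag{16}$$

The linear part of (7) gives $V(u_i)=g_iu_i$, where

$$g_i=s_i\,\frac{k_i^n-(i\beta_i\lambda)^n}{k_i-i\beta_i\lambda}.$$

The quadratic part is

$$Y(u_1,u_2)=(k_1+k_2-\lambda B)V(u_1,u_2)+(g_1-g_2)[u_1,u_2].$$

Take the scalar product with $u_3$ and set $\lambda=k_3/(i\beta_3)$. The first term drops out, and the denominators of $g_1$ and $g_2$ become $-\ell/\beta_3$ and $\ell/\beta_3$. Also $\sum s_i(i\beta_i)^n=0$, because $\operatorname{ad}C$ is a derivation. Since $(Y(u_1,u_2),u_3)=-i\beta_3T(u_1,u_2,u_3)$, we obtain (16).

**The host.** By Section 3.2, the highest part of the given law is $T_n^C$, with all $s_i\neq0$. It is conserved by the part $P^{(d)}=\Pi\partial_\tau^dU+\dots$ of $P$ of weight $d+1$.

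The matrix $\Pi$ commutes with $B$ and $S$. The quadratic terms of $(G,P^{(d)})$ therefore give $\Pi^T=(-1)^{d+1}\Pi$. Choose the $u_i$ so that also $\Pi u_i=\pi_iu_i$. By (16), the cubic terms give

$$\sum_is_ik_i^n\Big(c\sum_j\pi_jk_j^d+\frac{\ell}{\beta_i}\,p_i\Big)=0 .$$

Here $p_1=(u_1,P^{(d)}(u_2,u_3))$, and similarly for $p_2$ and $p_3$. For a Hamiltonian host the three ratios $p_i/\beta_i$ coincide. By the Lemma each bracket vanishes. At $k_j=i\beta_j$ we have $\ell=0$, and hence

$$\sum_j\pi_j(i\beta_j)^d=0 .$$

Extend the skew operator $\Xi=B^d\Pi$ by zero on $K$. The last equation says that $\Xi$ annihilates the form $([x,y],z)$ when all three arguments are in $W$. When an argument is in $K$, this follows because $\Xi$ commutes with $\operatorname{ad}K$. So $\Xi$ is a derivation, and $\Xi=\operatorname{ad}C'$ with $C'$ in the centre of $K$.

The difference $P^{(d)}-Y_d^{C'}$ conserves $T_n^C$ and has no linear part. Suppose its lowest degree is $r$, with $2\le r\le d+1$. Then the terms of degree $r+1$ in the conservation condition read $\sum_{i=0}^rs_ik_i^np_i/\beta_i=0$. Here $p_i$ is the scalar product of $u_i$ with this difference, evaluated on the other $r$ eigenvectors. The Lemma gives $p_i=0$, a contradiction. Thus $P^{(d)}=Y_d^{C'}$.

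By Section 3.2, this flow conserves the whole given law. We subtract it from $P$ and repeat with smaller $d$. This proves the statement about $P$.

**The line shape.** Expand the given law $T$ in two ways: in the densities of the resonant class, and in those of a class with detuning $\Lambda$.

In the first expansion, the coefficient of $k^{n-1}$ in the linear part of $BG$ commutes with $\operatorname{ad}K$. In the second it equals $\Gamma'-n\Gamma\operatorname{ad}\Lambda$, where $\Gamma$ and $\Gamma'$ commute with $\operatorname{ad}K$. Since $\Gamma$ is invertible, $\Lambda$ is central in $K$.

Let $[\Lambda,u_i]=i\theta_iu_i$. Sum (16) over the orders in each expansion, replacing $k_i$ by $k_i-i\theta_i$ in the second. The two right sides differ by a constant, since both are determined by the linear part of $BG$. So

$$(\beta_2\theta_1-\beta_1\theta_2)\,T(u_1,u_2,u_3)=\text{const}.$$

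By (16) and the Lemma, $T(u_1,u_2,u_3)$ has degree $n-1\geq1$. Hence $\theta_1/\beta_1=\theta_2/\beta_2$ whenever $c\neq0$.

It follows that the commutator of two different eigenspaces of $B^{-1}\operatorname{ad}\Lambda$ is orthogonal to $W$. It is also orthogonal to $K$, since these eigenspaces are $K$-invariant and mutually orthogonal. So the eigenspaces commute and generate commuting ideals. As $\mathfrak g$ is simple, there is only one, and $\Lambda=\Delta A$. Theorem 2 is proved.

## 4 New examples of integrable and non-integrable systems

### 4.1 One wave for each transition

Let the levels be non-degenerate, and let each driven transition $k\to j$ have its own wave, with $E=|j\rangle\langle k|$ and constant $\kappa_{jk}$. If these transitions connect all the levels, then $\mathfrak g=su(N)$. A derivation that annihilates the diagonal matrices is $\operatorname{ad}A$ with $A$ diagonal. So a higher conservation law requires numbers $a_j$ such that

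$$\kappa_{jk}=a_j-a_k\ \text{ for driven pairs},\qquad a_j=a_k\ \text{ for all other pairs}.$$

At exact resonance and without a host, this condition is also sufficient.

Thus ladders of three or more levels, the diamond scheme and the $N$-scheme have no higher conservation law, whatever their parameters and host. The $\Lambda$, $V$, tripod and double-$\Lambda$ schemes require equal $\kappa$. When all transitions are driven, the additivity condition of [8] is necessary.

Doppler detunings are proportional to $Z$. By Theorem 2, Doppler broadening therefore preserves integrability only if $\kappa_{jk}\propto\omega_{jk}$.

### 4.2 Interaction of three waves in a doped crystal

A crystal without an inversion centre can have both a quadratic susceptibility and impurities with a closed loop of transitions. Let $\omega_3=\omega_1+\omega_2$, and take $E_1=|2\rangle\langle1|$, $E_2=|3\rangle\langle2|$, $E_3=|3\rangle\langle1|$. At resonance and phase matching, the Bloch equations in (1) are coupled to

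$$\begin{aligned}
(\partial_\zeta+v_1^{-1}\partial_\tau)q_1&=i\kappa_1(\chi q_2^*q_3+\langle\rho_{21}\rangle),\\
(\partial_\zeta+v_2^{-1}\partial_\tau)q_2&=i\kappa_2(\chi q_1^*q_3+\langle\rho_{32}\rangle),\\
(\partial_\zeta+v_3^{-1}\partial_\tau)q_3&=i\kappa_3(\chi^*q_1q_2+\langle\rho_{31}\rangle).
\end{aligned} \tag{17}$$

This host is Hamiltonian, and $K$ is abelian. Theorem 1 requires $B=\operatorname{ad}A$ with $A=i\operatorname{diag}(0,\kappa_1,\kappa_3)$, up to a scalar matrix.

Theorem 2 requires the host to be $Y_1^C=\nabla X_1^C$. Comparing the linear terms gives $X_1^C=-i\sum_av_a^{-1}(q_aE_a+q_a^*E_a^\dagger)$, and the quantities $\kappa_a/v_a$ must be additive. The non-linear terms of $Y_1^C$ in the three equations are then

$$i(v_3^{-1}-v_2^{-1})q_2^*q_3,\qquad i(v_1^{-1}-v_3^{-1})q_1^*q_3,\qquad i(v_1^{-1}-v_2^{-1})q_1q_2 .$$

Hence *the system (17) has a non-degenerate higher conservation law if and only if*

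$$\kappa_3=\kappa_1+\kappa_2,\qquad\frac{\kappa_3}{v_3}=\frac{\kappa_1}{v_1}+\frac{\kappa_2}{v_2},\qquad\kappa_3\chi=\frac1{v_1}-\frac1{v_2}. \tag{18}$$

It then has the Lax pair (8), built on the three-wave spectral problem of Zakharov and Manakov [16]. The last condition ties the susceptibility to the walk-off. It is the quadratic counterpart of the matching condition for a Kerr medium [5].

### 4.3 Femtosecond pulses in a doped fibre

Take two-level atoms with $E=f|2\rangle\langle1|$, and the higher-order Schrödinger host with real coefficients:

$$P=i(sq_{\tau\tau}+\mu|q|^2q)-\eta_3q_{\tau\tau\tau}-\mu_2|q|^2q_\tau-\mu_3q(|q|^2)_\tau . \tag{19}$$

Here the flows (6) include $i(q_{\tau\tau}+2f^2|q|^2q)$ and $q_{\tau\tau\tau}+6f^2|q|^2q_\tau$. Subtracting them leaves

$$i(\mu-2sf^2)|q|^2q-\alpha|q|^2q_\tau-\mu_3q^2q_\tau^*,\qquad\alpha=\mu_2+\mu_3-6\eta_3f^2 .$$

This remainder must conserve any law of the full system. The highest quadratic term of a law of order $n$ is a multiple of $\int\xi^n|\hat q(\xi)|^2d\xi$. The quartic terms of highest weight cancel only if

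$$\tfrac12\alpha(x+y)(x^n+y^n)-\mu_3(x^ny+xy^n)$$

depends on $x+y$ alone. For $n\ge3$ this polynomial contains no monomial $x^{n-1}y^2$, so it must vanish. Hence $\alpha=\mu_3=0$, and Theorem 2 then gives $\mu=2sf^2$.

So *a conservation law of order at least 3 exists only in the Hirota–Maxwell–Bloch case* [6]:

$$\mu=2sf^2,\qquad\mu_2=6\eta_3f^2,\qquad\mu_3=0 .$$

The last model in Section 3.5 of [1] has the Sasa–Satsuma coefficients $\eta_3=\varepsilon$, $\mu_2=3\varepsilon$, $\mu_3=3\varepsilon/2$ (compare [17]). As printed there, and for $\varepsilon\neq0$, it has no law of order 3 or higher.

For $f=1$ that model does have the law $|q_\tau|^2-|q|^4$. Its remainder is then proportional to $iq\operatorname{Im}(q^*q_\tau)$, which conserves both $\int|q_\tau|^2$ and $|q|$. So for non-Hamiltonian hosts Theorem 2 does need some lower bound on the order.

### 4.4 Degenerate transitions

For a dipole transition $j_1\to j_2$, let $E_\pm$ be the two circular components of the raising dipole operator. They share one eigenvalue of $B$.

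The ideal of Theorem 1 is invariant under rotations about the beam. Its complexification therefore contains $E$ and $E^\dagger$, where $E$ is $E_+$ or $E_-$. Since $B$ is a derivation there, $[[E,E^\dagger],E]=2EE^\dagger E$ has the same $B$-eigenvalue as $E$. It also has the same angular momentum, so it is proportional to $E$. All non-zero matrix elements of $E$ must then have equal moduli.

For $j\to j+1$, $j\to j$ and $j\to j-1$, the squared moduli are proportional to

$$(j+m+1)(j+m+2),\qquad(j-m)(j+m+1),\qquad(j-m)(j-m-1),$$

respectively. Only $0\leftrightarrow1$, $1\to1$ and $\frac12\to\frac12$ pass this test. These are exactly the integrable transitions of [3] quoted in [1].

## 5 Conclusion

One higher conservation law places an indecomposable resonant medium in the family of Section 2.3, with any level scheme and in any local host. Under the assumptions of Theorem 2, the host and the line shape are then fixed as well. The test is finite: one computes the operator (2) and checks the Leibniz rule.

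The results concern envelope equations and polynomial densities that are local in the field. They do not exclude isolated solitary waves in the non-integrable media. Theorem 2 leaves open the hosts whose linear dispersion breaks the symmetry $K$, such as a $\Lambda$ medium with two different group velocities. It also leaves open whether a host outside the hierarchy can retain degenerate higher laws. Theorem 1 applies in both situations.

## References

1. A. I. Maimistov, Completely integrable models of non-linear optics, arXiv:nlin/0012045 (2000).
2. S. L. McCall and E. L. Hahn, Phys. Rev. **183**, 457 (1969).
3. A. M. Basharov and A. I. Maimistov, Sov. Phys. JETP **60**, 913 (1984).
4. A. I. Maimistov, Kvantovaya Elektronika **11**, 567 (1984).
5. A. I. Maimistov and E. A. Manykin, Sov. Phys. JETP **58**, 685 (1983).
6. K. Porsezian and K. Nakkeeran, Phys. Rev. Lett. **74**, 2941 (1995).
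7. Q-H. Park and H. J. Shin, Field theory for coherent optical pulse propagation, arXiv:solv-int/9709002.
8. Z. S. Bassi and A. LeClair, A 1D model for N-level atoms coupled to an EM field, arXiv:hep-th/9703212.
9. A. V. Antonov, A. A. Belov and B. L. Feigin, Geometrical description of the local integrals of motion of Maxwell–Bloch equation, arXiv:hep-th/9501128.
10. V. E. Zakharov and E. I. Schulman, Physica D **1**, 192 (1980).
11. J. A. Sanders and J. P. Wang, J. Differential Equations **147**, 410 (1998).
12. A. V. Zhiber and A. B. Shabat, Sov. Phys. Dokl. **24**, 607 (1979).
13. V. G. Drinfeld and V. V. Sokolov, J. Sov. Math. **30**, 1975 (1985).
14. A. De Sole, V. G. Kac and D. Valeri, Commun. Math. Phys. **323**, 663 (2013); arXiv:1207.6286.
15. B. Kostant, Topology **3**, Suppl. 2, 147 (1965).
16. V. E. Zakharov and S. V. Manakov, Sov. Phys. JETP **42**, 842 (1975).
17. K. Nakkeeran and K. Porsezian, J. Phys. A **28**, 3817 (1995).
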